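\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Eex}{E_{\rm ex}}
\newcommand{\Elow}{E_{\rm low}}
\newcommand{\Rc}{R_{\rm crit}}
\newcommand{\Rm}{R_{\rm min}}
\newcommand{\dGV}{\delta_{GV}}
\newcommand{\done}{$\qquad\blacktriangle$\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf ON THE ERROR EXPONENT OF BSC WITH NOISY FEEDBACK:\\
A SHORT PROOF AND A CORRECTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
A binary symmetric channel is used together with a passive feedback
link, which is also a binary symmetric channel. The main theorem of
Burnashev and Yamamoto (2010) on this model gives a lower bound for
the error exponent, and a level of feedback noise below which that
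exponent exceeds the expurgated one. The second claim is proved here
by a short argument and for a larger range of noise; at low rates
every crossover probability below $1/2$ is allowed. The lower bound is
false as stated, and a counterexample is given. A bound of the same
form, with one parameter changed, is proved instead. It implies the
stated bound in an explicit range.
\end{quotation}

\sect{\S\,1. Introduction and main results}

Messages are sent over the channel ${\rm BSC}(p)$, $0<p<1/2$, $q=1-p$.
Each output symbol is returned to the transmitter, uncoded and with no
delay, over an independent channel ${\rm BSC}(p_1)$, $0\le p_1<1/2$,
$q_1=1-p_1$. There are $n$ channel uses and $M=e^{Rn}$ equally likely
messages; $R=0$ stands for $M\to\infty$, $\ln M=o(n)$. The error
exponent is $\limsup n^{-1}\ln(1/P_{\rm e})$, where $P_{\rm e}$ is the
average error probability.

Noiseless feedback increases this exponent at low rates \cite{Ber}.
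Burnashev and Yamamoto discovered that a gain survives some feedback
noise. They treated $R=0$ in \cite{BY08} and $R>0$ in \cite{BY10}. The
Gaussian analogue at zero rate was studied in \cite{XK,BY12,BY14};
there, by \cite{BY12}, a gain exists at every noise level.

We say that a method has {\it one switching moment} if it has the
following form, with $n=m+k$. In phase I message $i$ is sent as the
word $x_i\in\{0,1\}^m$ of a fixed code. The receiver gets a block $y$,
and the transmitter gets its noisy copy $x'$. In phase II the
transmitter sends $0^k$ or $1^k$, depending on $i$ and $x'$. The
decoder is arbitrary. Let $F_1=F_1(R,p,p_1)$ be the best exponent of
such methods, and $F\ge F_1$ the best exponent of all methods. In
\cite{BY10} the symbol $F_1$ refers to one particular method of this
form.

We need some notation, in which the dependence on $p$ is suppressed.
Let $h$ be the binary entropy and $D(\cdot\|\cdot)$ the binary
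divergence, both in nats, and let $\dGV(R)\le1/2$ solve
$h(\delta)=\ln2-R$. Put
$$
\begin{gathered}
z=q/p,\quad \beta=2\sqrt{pq},\quad E_2=\ln(1/\beta),\quad
a=p^{1/3}q^{2/3}+p^{2/3}q^{1/3},\quad \bar p=pq_1+qp_1,\\
\omega=\frac{\sqrt p}{\sqrt p+\sqrt q},\quad
\delta_\sigma=\frac{\beta^{1/\sigma}}{1+\beta^{1/\sigma}},\quad
\Rc=\ln2-h(\omega),\quad \Rm=\ln2-h(\delta_1).
\end{gathered}
$$
The random coding and expurgated exponents for list size $L=1,2$ are
\cite{G,Mer}
$$
\begin{gathered}
E_{\rm r}(R,L)=\max_{0\le\rho\le L}\{E_0(\rho)-\rho R\},\qquad
E_0(\rho)=\rho\ln2-(1+\rho)\ln\big(p^{\frac1{1+\rho}}+q^{\frac1{1+\rho}}\big),\\
\Eex(R,1)=\sup_{\sigma\ge1}\{E_{\rm x}(\sigma)-\sigma R\},\qquad
E_{\rm x}(\sigma)=-\sigma\ln\frac{1+\beta^{1/\sigma}}2,\\
\Eex(R,2)=\sup_{\sigma\ge1}\Big\{-\sigma\ln\frac{1+3a^{1/\sigma}}4-2\sigma R\Big\}.
\end{gathered}
$$
Let $\Elow(R,L)=\max\{E_{\rm r}(R,L),\Eex(R,L)\}$, and omit $L$ when
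$L=1$. As in \cite{BY10}, set
$$
\begin{gathered}
T(\gamma,t)=\min\Big\{\gamma\Elow(R/\gamma,2)-\frac{\gamma t}3\ln z,\;
\gamma\Elow(R/\gamma)+(1-\gamma)E_2\Big\},\\
t_0=\frac{3[\Elow(R,2)-\Elow(R)]}{\ln z},
\end{gathered}
$$
and define $p_0\le t_0$ and $t_1(R)\ge p_1$ by
$D(t_0\|p_0)=D(t_1(R)\|p_1)=2R$ (with $t_1=0$ if $p_1=0$).

Theorem 1 of \cite{BY10} asserts that for $0\le R<\Rc$ and $p_1<p_0$
\begin{equation}\tag{A}
F_1\ge\max_{0<\gamma\le1}T\big(\gamma,t_1(R/\gamma)\big),
\end{equation}
and that this maximum exceeds $\Eex(R)$, so that
\begin{equation}\tag{B}
F_1>\Eex(R).
\end{equation}
Here $\Eex(R)$ is the best known exponent without feedback, and it is
the true one at rates near $\Rc$.

We prove (B) in the whole stated range and beyond it. We do not prove
(A) in the whole stated range, because it is false there. The
following bound takes its place.

\medskip
T h e o r e m \,1. {\it If $R<\Rc$, then}
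\begin{equation}\label{th1}
F_1\ge\max_{0<\gamma\le1}T(\gamma,t_*),\qquad
t_*=\frac{\ln(q_1+p_1z^2)}{\ln z}.
\end{equation}

To state the result on (B), define for $0<\delta\le1/2$
\begin{equation}\label{defI}
I(\delta)=\ln2-h(\delta)+
\Big[h\Big(\frac\delta2+(1-\delta)\bar p\Big)-\delta\ln2-(1-\delta)h(\bar p)\Big].
\end{equation}
The square bracket is positive, since $h$ is strictly concave and
$\bar p<1/2$. In particular, $I(\delta_1)>\Rm$.

\medskip
T h e o r e m \,2. {\it If $R<I(\delta_1)$, then $F_1>\Eex(R)$. In
particular, for $R\le\Rm$ this holds for every $p_1<1/2$.}

\medskip
C o r o l l a r y. {\it Let $R<\Rc$ and $\kappa=(z^2-1)/\ln z$.

{\rm 1)} The inequality {\rm (B)} holds for all $p_1<t_0$, and hence
for all $p_1<p_0$.

{\rm 2)} The inequality {\rm (A)} holds if $p_1<p_0$ and
$2R\ge\min\{\kappa p_1,t_0\}\ln\kappa$.}

\medskip
So (A) is true at each positive rate once $p_1$ is small enough. For
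$p=0.01$, where $\Rc\approx0.387$, it is true for all $p_1<p_0$ when
$R\ge0.22$.

To see that some restriction is necessary, put $E=\Eex(0)=E_2/2$ and
$$
\begin{gathered}
\Delta(u)=\frac14\ln4-\frac34\ln\big(u^{1/3}+(1-u)^{1/3}\big)\ge0,\\
\Phi(g)=\max_{0\le\gamma\le1}\min\{\gamma(E+g),(2-\gamma)E\}
=\frac{2E(E+g)}{2E+g},\qquad g\ge0.
\end{gathered}
$$

T h e o r e m \,3. {\it For every $R\ge0$ we have
$F_1\le\Phi(\Delta(\bar p))$.}

\medskip
E x a m p l e. For $R=0$ we have $t_1=p_1$ and
$\Elow(0,2)=-\frac34\ln a=E+\Delta(p)$. Thus (A) says that
$F_1\ge\Phi\big(\Delta(p)-\frac13p_1\ln z\big)$. Take $p=p_1=0.01$.
Then $p_1<p_0\approx0.132$, $\bar p=0.0198$, and
$$
E\approx0.8072,\quad \Delta(p)\approx0.2023,\quad
\tfrac13p_1\ln z\approx0.0153,\quad \Delta(\bar p)\approx0.1709.
$$
Hence (A) claims $F_1>0.890$, whereas Theorem 3 gives $F_1<0.885$. Both
$p_0$ and the right-hand side of (A) are continuous at $R=0$, so (A)
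also fails at all small positive rates. Theorem 3 covers every code,
switching rule and decoder, including those of \cite{BY10}.

\medskip
One might try to save (A) by leaving the class of methods with one
switching moment. This would require beating the binary
Gilbert--Varshamov bound asymptotically, a long-standing open problem
(see \cite[Section 1]{AG}).

\medskip
P r o p o s i t i o n. {\it Suppose that {\rm (A)}, with $F$ in place of
$F_1$, holds for all $p$, $R<\Rc$ and $p_1<p_0$. Then for every
$0<R<\ln2$ there are $c>0$ and arbitrarily long binary codes of rate
$R-o(1)$ and relative distance at least $\dGV(R)+c$.}

\medskip
{\it Remark} 1. The faulty step of \cite[\S\,4]{BY10} is the estimate of
the probability $P_{2n}$ that the transmitter selects a wrong second
message. That probability is raised to the power $1/\rho$, and the power
is then moved inside the average over $y$ and $x'$. By Jensen's
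inequality this decreases the quantity, so no upper bound results. The
step leads there to $P_{2n}=0$, although every feedback block has
probability at least $p_1^m$.

{\it Remark} 2. As $p_1\to0$ with $R>0$ fixed, $t_*=O(p_1)$, while
$t_1(R)\sim2R/\ln(1/p_1)$. In that regime (\ref{th1}) is stronger than
(A). For $R=p_1=0$ the bounds of Theorems 1 and 3 coincide.

{\it Remark} 3. According to \cite[Remark 4]{BY10}, a gain for all
$p_1<1/2$ in some range of rates had been announced earlier, but its
proof contained an error. Theorem 2 establishes such a gain.

{\it Remark} 4. The two phases, the transmitter used in Theorem 1 and
the function $T$ come from \cite{BY08,BY10}. Maximum likelihood decoding
that averages over the transmitter's possible choices was used for the
Gaussian channel in \cite{BY12,BY14}. Expurgation and the use of the
parameters $\rho,\sigma$ are Gallager's \cite{G}. Extracting a regular
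subcode by Ramsey's theorem is a known device in zero-rate converses;
see \cite{BD}.

\medskip
The argument is outlined in \S\,2. Theorems 1 and 2 are proved in \S\,3
and \S\,4, and Theorem 3 and the Proposition in \S\,5. The textbook
facts (F1)--(F4) that we use are stated in \S\,6, where the Corollary is
also derived. We write $f\lesssim g$ for $f\le e^{o(n)}g$.

\sect{\S\,2. Informal description of the transmission method}

After phase I the transmitter of message $i$ picks a {\it rival}
$j\ne i$. In phase II it only signals whether $i<j$ or $i>j$. The
receiver decodes by maximum likelihood.

\underline{Idea}. Compare the messages in pairs. If $i$ and $j$ pick
each other, phase II adds $k$ to the distance between them. So we only
have to pay for the event that $i$ fails to pick $j$. No list or
threshold is needed at the receiver, and noiseless feedback needs no
separate treatment.

\underline{Observation}. That event can be estimated in two ways. First,
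it requires a third word that looks at least as good as $x_j$. This
gives the exponent for list size 2, and Theorem 1. Second, given that
$x_i$ and $x_j$ are confused, the pair $(x_i,x')$ is a noisy observation
of $x_j$. Finding the rival is then an ordinary decoding problem, which
is solved reliably at rates below a mutual information. This gives
Theorem 2.

\sect{\S\,3. Bound for the error probability. Proof of Theorem 1}

Fix $0<\gamma\le1$, and put $m=\lfloor\gamma n\rfloor$, $k=n-m$,
$r=R/\gamma$. Let $W$ and $Q$ be the transition probabilities of the
forward and feedback channels, $P_i(y)=W(y|x_i)$, and $d$ the Hamming
distance.

\underline{Transmission}. Fix a score function $S$. The transmitter of
message $i$ picks an index $j\ne i$ that maximizes $S(x_i,x_j,x')$. It
sends $0^k$ if $i<j$, and $1^k$ otherwise.

\underline{Decoding}. The receiver chooses the most likely message, given
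all $n$ outputs.

Given $y$, the probability that $i$ does not pick $j$ is at most
$$
\varepsilon_{ij}(y)=\PP\{S(x_i,x_l,x')\ge S(x_i,x_j,x')
\text{ for some }l\ne i,j\mid y\}.
$$
Define
$$
A_i=\sum_{j\ne i}\beta^{d(x_i,x_j)},\qquad
B_i=\sum_{j\ne i}\sum_y\min\{P_i(y)\varepsilon_{ij}(y),P_j(y)\}.
$$
In this section and the next, the {\it random code} consists of $2M$
independent uniform words of length $m$.

\medskip
L e m m a. {\it If for some $\tau\ge1$ the random code satisfies
$(\EE B_1^{1/\tau})^\tau\lesssim e^{-mG}$, then}
\begin{equation}\label{lem}
F_1\ge\min\{\gamma G,\ \gamma\Eex(r)+(1-\gamma)E_2\}.
\end{equation}

P r o o f. First take any code with $M$ words. Let $w$ be the output of
phase II, and $\Lambda_i(y,w)$ the probability of $(y,w)$ under message
$i$. By the union bound,
$$
P_{\rm e}\le\frac1M\sum_i\sum_{j\ne i}\sum_{y,w}\min\{\Lambda_i,\Lambda_j\}.
$$
For a fixed pair write $\Lambda_i=\Lambda_i'+\Lambda_i''$, where
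$\Lambda_i'$ is the contribution of those $x'$ for which $i$ picks $j$.
Split $\Lambda_j$ in the same way, according to whether $j$ picks $i$.
Then
$$
\min\{\Lambda_i,\Lambda_j\}\le\sqrt{\Lambda_i'\Lambda_j'}
+\min\{\Lambda_i'',\Lambda_j\}+\min\{\Lambda_j'',\Lambda_i\}.
$$
Messages that pick each other send opposite words, so
$\sum_{y,w}\sqrt{\Lambda_i'\Lambda_j'}\le\beta^{d(x_i,x_j)+k}$. Also
$\sum_w\Lambda_i''\le P_i\varepsilon_{ij}$ and $\sum_w\Lambda_j=P_j$.
Therefore
\begin{equation}\label{Pe}
P_{\rm e}\le\frac1M\sum_i(\beta^kA_i+2B_i).
\end{equation}

Now take the random code and any $\sigma\ge1$. We use, here and below,
the inequality $(\sum b_j)^s\le\sum b_j^s$ for $0<s\le1$. It gives
$\EE A_1^{1/\sigma}\le2Me^{-mE_{\rm x}(\sigma)/\sigma}$. By Markov's
inequality, each index $i$ satisfies both
$$
A_i\le(4\EE A_1^{1/\sigma})^\sigma\qquad\text{and}\qquad
B_i\le(4\EE B_1^{1/\tau})^\tau
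$$
with probability at least $1/2$. Hence some code has $M$ such indices.
Delete the other words, which cannot increase any $A_i$ or $B_i$. Then
(\ref{Pe}) gives
$P_{\rm e}\lesssim\beta^ke^{-m[E_{\rm x}(\sigma)-\sigma r]}+e^{-mG}$.
It remains to optimize over $\sigma$. \done

P r o o f \;o f \;T h e o r e m \,1. If $r\ge\Rc$, then by (F3)
$T(\gamma,t_*)\le\gamma E_{\rm r}(R/\gamma)\le E_{\rm r}(R)$, which is
attained without feedback. So let $r<\Rc$.

Take $S=-d(x_j,x')$, so that the rival is the nearest other word. Put
$K=q_1+p_1z^2=z^{t_*}$. If $d(x_l,x')\le d(x_j,x')$, then
$2d(y,x')+d(x_j,y)-d(x_l,y)\ge0$. Since $\EE z^{2d(y,x')}=K^m$ and
$z^{d(x_j,y)-d(x_l,y)}=P_l(y)/P_j(y)$, Markov's inequality gives
\begin{equation}\label{eps}
\varepsilon_{1j}(y)\le K^m\sum_{l\ne1,j}\frac{P_l(y)}{P_j(y)}.
\end{equation}
Let $1\le\rho\le2$ and $s=1/(1+\rho)$. As $\varepsilon_{1j}\le1$, we have
$\min\{P_1\varepsilon_{1j},P_j\}\le P_1^sP_j^{1-s}\varepsilon_{1j}^{s(\rho-1)}$.
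Insert (\ref{eps}), and note that $s(\rho-1)\le1/3$ and $1-s\rho=s$. We
get
$$
B_1\le K^{m/3}U_\rho,\qquad
U_\rho=\sum_y\sum_{j\ne1}P_1^sP_j^s\Big(\sum_{l\ne1,j}P_l^s\Big)^{\rho-1}.
$$
The feedback channel does not enter $U_\rho$. By independence of the
words and Jensen's inequality,
$$
\EE U_\rho\le(2M)^\rho\,2^m\Big(\frac{p^s+q^s}2\Big)^{(1+\rho)m}
\lesssim e^{-m[E_0(\rho)-\rho r]}.
$$
For $\rho=2$, the sum $\sum_y(P_1P_jP_l)^{1/3}$ contains one factor $a$
for each position in which $x_1,x_j,x_l$ are not all equal. Hence for
$\tau\ge1$
$$
\EE U_2^{1/\tau}\le(2M)^2\Big(\frac{1+3a^{1/\tau}}4\Big)^m.
$$
By (F1), these two estimates let us apply the Lemma with any
$G<\Elow(r,2)-\frac13t_*\ln z$. Also by (F1), $\Eex(r)=\Elow(r)$. So
(\ref{lem}) becomes $F_1\ge T(\gamma,t_*)$. \done

\sect{\S\,4. Finding the rival as a decoding problem. Proof of Theorem 2}

Fix $\sigma\ge1$ and put $\delta=\delta_\sigma$. Let $V$ be the
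following memoryless channel, with input bit $X_2$ and output
$(X_1,X')$:
\begin{itemize}
\item with probability $1-\delta$, we have $X_1=X_2$, and $X'$ is the
output of ${\rm BSC}(\bar p)$ for the input $X_2$;
\item with probability $\delta$, we have $X_1\ne X_2$, and $X'$ is
uniform.
\end{itemize}
For a uniform input its mutual information is
$I(X_2;X_1)+I(X_2;X'|X_1)=I(\delta)$, by (\ref{defI}). Let $E_V(r)$ be
its random coding exponent (see (F4)). We use the score
$S=V(x_i,x'|x_j)$.

The function $\pi_j(y)=\sqrt{P_1(y)P_j(y)}\,\beta^{-d(x_1,x_j)}$ is a
product distribution. Under it, $y$ is uniform where $x_1$ and $x_j$
differ, and is the output of ${\rm BSC}(p)$ where they agree. Put
$\bar\varepsilon_j=\sum_y\pi_j(y)\varepsilon_{1j}(y)$. Bounding the
minimum by the geometric mean and using Jensen's inequality, we get
$$
B_1\le\sum_{j\ne1}\beta^{d(x_1,x_j)}\,\bar\varepsilon_j^{\,1/2}.
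$$
Let $\widetilde\EE$ be the expectation over the random code reweighted in
proportion to $\beta^{d(x_1,x_2)/\sigma}$. Then
$$
\EE B_1^{1/\sigma}\le
2Me^{-mE_{\rm x}(\sigma)/\sigma}\,\widetilde\EE\,\bar\varepsilon_2^{\,1/(2\sigma)}
\le2Me^{-mE_{\rm x}(\sigma)/\sigma}
\big(\widetilde\EE\,\bar\varepsilon_2\big)^{1/(2\sigma)}.
$$
Draw the code from the reweighted law, then $y$ from $\pi_2$, and then
$x'$ from $Q(\cdot|y)$. The words $x_2,\dots,x_{2M}$ are still
independent and uniform, and $(x_1,x')$ is exactly the output of $V$ for
the input $x_2$. So $\widetilde\EE\,\bar\varepsilon_2$ is the error
probability of a random code over $V$ under maximum likelihood decoding.
By (F4) it is $\lesssim e^{-mE_V(r)}$. The Lemma now gives
\begin{equation}\label{th2}
F_1\ge\min\Big\{\gamma E_{\rm x}(\sigma)-\sigma R+\frac\gamma2E_V(R/\gamma),\
\gamma\Eex(R/\gamma)+(1-\gamma)E_2\Big\}.
\end{equation}

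By (\ref{gain}), the second term exceeds $\Eex(R)$ for every $\gamma<1$.
By continuity in $\gamma$, it is enough to find $\sigma$ such that
\begin{equation}\label{need}
E_{\rm x}(\sigma)-\sigma R+\tfrac12E_V(R)>\Eex(R).
\end{equation}
If $R>0$, take the $\sigma$ that attains $\Eex(R)$; then (\ref{need})
follows from $R<I(\delta_\sigma)$. For $R>\Rm$ we have $\sigma=1$ by
(F2), and this is the hypothesis. For $R\le\Rm$ we have
$R=\ln2-h(\delta_\sigma)<I(\delta_\sigma)$ by (F2) and (\ref{defI}). If
$R=0$, let $\sigma\to\infty$. Then $E_{\rm x}(\sigma)\to\Eex(0)$, and
$E_V(0)$ has a positive limit because $I(1/2)>0$. \done

\sect{\S\,5. Why can the bound (A) not be kept?}

P r o o f \;o f \;T h e o r e m \,3. Take any method with one switching
moment. We may assume that the transmitter is deterministic, by fixing
the best value of its random seed, and that $m/n\to\gamma$, by passing to
a subsequence. At least $M/2$ messages $i$ have error probability
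$e_i\le2P_{\rm e}$.

{\it Three symmetric words.} Colour each pair of these messages by
$\lfloor d(x_i,x_j)/(\eta n)\rfloor$, where $\eta>0$. Ramsey's theorem
gives a monochromatic set whose size tends to infinity. By Plotkin's
bound, two of its words are at distance at most $m/2+o(n)$. Letting
$\eta\to0$ slowly, we obtain words $x_1,x_2,x_3$ whose pairwise distances
agree up to $o(n)$ and are at most $m/2+o(n)$.

Let $J_i$ be the set of positions in which $x_i$ differs from the other
two words, so that $d(x_i,x_j)=|J_i|+|J_j|$. Changing $o(n)$ letters of
the words changes all probabilities by a factor $e^{o(n)}$. After such a
change, and a relabelling of the symbols in each position, we may assume
that $x_i$ is the indicator of $J_i$, and that these disjoint sets have a
common size $N\le m/4$.

Let $c_i(x')$ be the word sent in phase II, and put
$\mu_{ij}(x')=\sum_yQ(x'|y)\min\{P_i(y),P_j(y)\}$. For any decoder,
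\begin{equation}\label{low}
e_i+e_j\ge\sum_{y,w}\min\{\Lambda_i,\Lambda_j\}\ge
\sum_{x'}\mu_{ij}(x')\sum_w\min\{W(w|c_i(x')),W(w|c_j(x'))\}.
\end{equation}

{\it First bound.} For two words at distance $\ell$, the sum of the
minima of their output probabilities is $\gtrsim\beta^\ell$; the outputs
halfway between the words already give this much. Applying this to both
phases in (\ref{low}), we get
\begin{equation}\label{low1}
P_{\rm e}\gtrsim\beta^{2N+k}\ge e^{-(m+2k)E}.
\end{equation}

{\it Second bound.} Let $\mathcal X$ be the set of blocks $x'$ that have
weight $\nu$ on each of $J_1,J_2,J_3$. For $x'\in\mathcal X$ we have
$\mu_{12}(x')=\mu_{13}(x')=\mu_{23}(x')$ by symmetry. For every $x'$, two
of the three words $c_i(x')$ coincide, and for that pair the inner sum in
(\ref{low}) equals 1. Summing (\ref{low}) over the three pairs gives
$$
2(e_1+e_2+e_3)\ge\sum_{x'\in\mathcal X}\mu_{12}(x')\ge
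\beta^{2N}\,\PP\{x'\in\mathcal X,\ P_1(y)=P_2(y)\},
$$
where $y$ has the law $\pi_2$ of \S\,4 and $x'$ has the law $Q(\cdot|y)$.

The equality $P_1(y)=P_2(y)$ means that $y$ has equal weights on $J_1$
and $J_2$. Given $x'\in\mathcal X$, these weights are independent and
identically distributed, so they coincide with probability at least
$1/(N+1)$. Further, the letters of $x'$ are independent, uniform on
$J_1\cup J_2$, and equal to 1 with probability $\bar p$ on $J_3$. Hence
$$
\PP\{x'\in\mathcal X\}=
4^{-N}\Big[\binom N\nu\bar p^{\,\nu/3}(1-\bar p)^{(N-\nu)/3}\Big]^3.
$$
Choose $\nu$ to give the largest term in the binomial expansion of
$(\bar p^{1/3}+(1-\bar p)^{1/3})^N$. Then
$\PP\{x'\in\mathcal X\}\ge(N+1)^{-3}e^{-4N\Delta(\bar p)}$, and therefore
\begin{equation}\label{low2}
P_{\rm e}\gtrsim e^{-m[E+\Delta(\bar p)]}.
\end{equation}
By (\ref{low1}) and (\ref{low2}), the exponent is at most
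$\min\{(2-\gamma)E,\gamma[E+\Delta(\bar p)]\}$. \done

P r o o f \;o f \;t h e \;P r o p o s i t i o n. For $0<r<\ln2$ define
$v=v(r)<3/4$ by $h(v)+v\ln3=\ln4-2r$. Let $\delta=\dGV(r)$. The
distribution $(1-\frac32\delta,\frac\delta2,\frac\delta2,\frac\delta2)$
describes two dependent bits, each of mean $\delta$. So its entropy
$h(\frac32\delta)+\frac32\delta\ln3$ is less than $2h(\delta)=\ln4-2r$.
It follows that $v(r)>\frac32\dGV(r)$.

Now fix $R$ and let $p\to0$, so that $\Rm$ and $\Rc$ tend to $\ln 2$. By
(F2), and by choosing $3a^{1/\sigma}=v/(1-v)$ in the definition of
$\Eex(r,2)$, we get
$$
\Elow(r)=\dGV(r)E_2\sim\frac{\dGV(r)}2\ln z,\qquad
\Elow(r,2)\ge v(r)\ln\frac1a\sim\frac{v(r)}3\ln z.
$$
Thus $t_0$ and $p_0$ stay bounded away from zero. Choose $\gamma<1$ close
to 1, and then $p_1>0$ small, both independent of $p$, so that $p_1<p_0$
and $\gamma[v(R/\gamma)-t_1(R/\gamma)]/3>\dGV(R)/2$. The hypothesis and
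(\ref{gain}) then give a constant $c>0$ such that for all small $p$
\begin{equation}\label{big}
F\ge\tfrac12[\dGV(R)+2c]\ln z.
\end{equation}

Take a deterministic method with this exponent, and keep $M/2$ messages
with $e_i\le2P_{\rm e}$. Consider the words of length $n$ that they send
when the feedback output is all zeros. Whatever the receiver gets, that
feedback output has probability at least $p_1^n$. If two of the words are
at distance $\ell$, then a single output halfway between them shows that
$4P_{\rm e}\ge(qp_1)^nz^{-\lceil\ell/2\rceil}$. By (\ref{big}), along a
subsequence,
$$
\frac\ell n\ge\dGV(R)+2c-\frac{2\ln(1/(qp_1))}{\ln z}-o(1),
$$
and this exceeds $\dGV(R)+c$ when $p$ is small. \done

\sect{\S\,6. Auxiliary formulas and results}

{\bf Standard facts} \cite[Sections 5.6--5.8]{G}.

(F1) The function $E_0$ is concave, $E_0'(1)=\Rc$, and
$E_0(1)=E_{\rm x}(1)$. So for $r<\Rc$ we have $\Elow(r)=\Eex(r)$, and the
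maximum defining $E_{\rm r}(r,2)$ is attained in $[1,2]$.

(F2) The function $E_{\rm x}$ is concave and increases to $E_2/2$, and
$E_{\rm x}'(\sigma)=\ln2-h(\delta_\sigma)$. For $r\ge\Rm$ the supremum
defining $\Eex(r)$ is attained at $\sigma=1$. For $0<r\le\Rm$ it is
attained where $\delta_\sigma=\dGV(r)$, and equals $\dGV(r)E_2$. Since
$E_{\rm x}\le E_2/2$, we also have
\begin{equation}\label{gain}
\gamma\Eex(R/\gamma)+(1-\gamma)E_2\ge\Eex(R)+(1-\gamma)E_2/2.
\end{equation}

(F3) The exponent $\Elow(r,2)$ is achievable with list size 2 \cite{Mer},
and the sphere-packing bound is valid for every fixed list size
\cite{SGB}. Hence $\Elow(r,2)\le E_{\rm sp}(r)$. Here
$E_{\rm sp}(r)=D(\dGV(r)\|p)$ for $r$ below capacity, and
$E_{\rm sp}(r)=E_{\rm r}(r)$ for $r\ge\Rc$.

(F4) Let one of at most $e^{rm}$ independent uniform words be sent over a
binary-input discrete memoryless channel $V$. The probability that some
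other word is at least as likely as the one sent is at most
$e^{-mE_V(r)}$. The random coding exponent $E_V(r)$ is continuous in $r$
and $V$. It is positive when $r$ is less than the mutual information of
$V$ for a uniform input.

\medskip
{\bf Proof of the Corollary.} 1) For $R\le\Rm$ Theorem 2 applies
directly. Let $\Rm<R<\Rc$, so that $u=\dGV(R)$ lies in
$(\omega,\delta_1)$. Put $\lambda=\ln z$. By (F1)--(F3),
$$
\frac{\lambda t_0}3\le D(u\|p)-E_0(1)+R=2D(u\|\omega)
=2\int_\omega^u\ln\frac{x(1-\omega)}{(1-x)\omega}\,dx\le2(u-\omega)\ln(2q),
$$
since the integrand is increasing and equals $\ln(2q)$ at $x=\delta_1$.

Next, $1-2\omega=\tanh(\lambda/4)$, and we claim that
$6\ln(2q)\tanh(\lambda/4)\le\lambda$. For $\lambda\le2$ this follows from
$\ln(2q)<2/3$ and $\tanh(\lambda/4)\le\lambda/4$. For $\lambda\ge2$ it
follows from $\ln(2q)<0.7$ and
$\tanh(\lambda/4)\le\frac\lambda2\tanh\frac12<0.232\lambda$.

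Thus $t_0(1-2\omega)\le u-\omega$, and $p_1<t_0$ implies
$\omega+p_1(1-2\omega)<u$. In the channel $V$ with $\sigma=1$ we have
$\PP\{X'\ne X_2\}=\delta_1/2+(1-\delta_1)\bar p=\omega+p_1(1-2\omega)$.
Therefore
$$
I(\delta_1)\ge I(X_2;X')>\ln2-h(u)=R,
$$
and Theorem 2 applies.

2) Since $t_1(R/\gamma)\ge t_1(R)$, Theorem 1 implies (A) whenever
$t_*\le t_1(R)$. Suppose instead that $t_1=t_1(R)<t_*$. Then
$t_1<\kappa p_1$, because $t_*\le\kappa p_1$. Also $t_1<t_0$, because
$p_1<p_0$. Hence
$$
2R=D(t_1\|p_1)\le t_1\ln(t_1/p_1)<\min\{\kappa p_1,t_0\}\ln\kappa,
$$
contrary to the assumption. \done

\end{document}
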